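\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Isospectral trigonometric potentials and Darboux transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when two real trigonometric polynomials, taken as potentials of the one-dimensional Schr\"odinger operator, have the same spectrum: up to translation and reflection they either coincide or form a pair $p^2\pm p_x+E$. More generally, we prove that two non-singular monodromy-free trigonometric potentials are isospectral if and only if, up to translation and reflection, they are related by a Darboux transformation. As consequences we find all such potentials with the Whittaker--Hill spectrum and all semifinite-gap trigonometric polynomials.
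\end{abstract}

\section{Introduction}

A smooth real periodic potential cannot be recovered from the spectrum of the Schr\"odinger operator
$$L=-D^2+u(x),\qquad D=\frac{d}{dx}.$$
By the work of Marchenko--Ostrovskii \cite{MO} and McKean--Trubowitz \cite{MT} in the 1970s, the potentials with a given spectrum form a torus with one circle for every open gap. For a non-constant trigonometric polynomial this torus is infinite-dimensional, and it is natural to ask which of its other points are given by elementary formulas.

The potentials $u(\pm x+x_0)$ are trivial examples. The next ones come from the Darboux transformation: for any real trigonometric polynomial $p$ and real constant $E$ the potentials
\begin{equation}\label{pair}
p^2+p_x+E,\qquad p^2-p_x+E
\end{equation}
are isospectral. A richer family was found by Hemery and Veselov \cite{HV} for the Whittaker--Hill potential
\begin{equation}\label{WH}
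u=-4\alpha s\cos 2x-2\alpha^2\cos 4x
\end{equation}
with natural $s$. They determined which Darboux transformations built from its $s$ elementary eigenfunctions are non-singular. The resulting potentials are rational trigonometric functions. They are {\it semifinite-gap}, which means that all large gaps of one parity are closed. They are also {\it monodromy-free}: all their eigenfunctions are meromorphic in the complex $x$-plane.

In this paper we show that there is no other mechanism. Our main result (Theorem \ref{main}) is that {\it two real non-singular monodromy-free trigonometric potentials are isospectral if and only if, after a translation and possibly a reflection of one of them, they are related by a Darboux transformation.} There is no genericity assumption and no restriction on the degree.

For trigonometric polynomials this solves the inverse spectral problem: {\it the spectrum determines a real trigonometric polynomial, among all such polynomials, up to translation, reflection and the exchange in \eqref{pair}} (Theorem \ref{poly}). It also follows that the potentials of \cite{HV} are, up to translation, the only monodromy-free trigonometric potentials with the Whittaker--Hill spectrum (Corollary \ref{corWH}). Finally, we list all semifinite-gap trigonometric polynomials (Theorem \ref{semi}). This gives a converse to the coexistence theorem for \eqref{WH} of Magnus--Winkler \cite{MW} and Djakov--Mityagin \cite{DM}.

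We should mention that the asymptotics of the gap lengths is known from the work of Avron and Simon \cite{AS} in the Mathieu case, Djakov and Mityagin \cite{DM2} for two harmonics, and Grigis \cite{Gr} for general trigonometric polynomials. Veliev used such asymptotics in uniqueness theorems \cite{V1}, and classified isospectral complex Mathieu potentials \cite{V2}. We know of no earlier classification in arbitrary degree. Several classes of monodromy-free operators are known to be generated by Darboux transformations from the simplest ones \cite{DG,Ob,GM}, but the analogous statement fails for sextic growth \cite{GV}. Our proof does not need such a description.

The main difficulty is a phase problem: a gap length gives only the modulus of a sum of WKB exponentials. We turn this asymptotic information into an exact identity for the Stokes data, and then solve the identity algebraically. The objects involved are standard. They are Sibuya's subdominant solutions \cite{Si}, the $Q$-functions of the ODE/IM correspondence \cite{DT,BLZ}, and polygons on the projective line of solutions, as in Fock and Goncharov \cite{FG}. The principal new steps are Proposition \ref{ident} and Lemma \ref{roots}.

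\section{Subdominant solutions}

We scale the period to $2\pi$ and call two potentials {\it isospectral} if they have the same Hill discriminant $\Delta(\lambda)$. For real potentials with a common period this is equivalent to the equality of the spectra in $L^2(\mathbb R)$ (see \cite{MO,MT}).

A {\it trigonometric potential} is a real rational function of $\cos x$ and $\sin x$ without real poles. It is {\it monodromy-free} if for every $\lambda$ all solutions of $L\psi=\lambda\psi$ are meromorphic in $x\in\C$. Let $\cT$ be the set of non-constant monodromy-free trigonometric potentials. It contains all non-constant real trigonometric polynomials.

Two potentials are {\it Darboux equivalent} if
$$\cA L_1=L_2\cA$$
for a non-zero differential operator $\cA$ with coefficients rational in $e^{ix}$. The leading coefficient of $\cA$ is then constant, and
\begin{equation}\label{crum}
u_2=u_1-2D^2\log W_{\cA},
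\end{equation}
where $W_{\cA}$ is the wronskian of a basis of $\ker\cA$. Darboux equivalent potentials are isospectral. Indeed, for all but finitely many $\lambda$ the operator $\cA$ is an isomorphism of the solution spaces, and it commutes with the shift by a period.

Put $w=ix$, $z=e^w$, $U(w)=-u(x)$ and $\lambda=\nu^2$. A prime will always denote $d/dw$. The equation becomes
\begin{equation}\label{eq}
\psi''=(\nu^2+U)\psi .
\end{equation}
We write $W(\psi,\chi)=\psi\chi'-\psi'\chi$ and $(M\psi)(w)=\psi(w+2\pi i)$, so that $\Delta=\tr M$.

Let $u\in\cT$. If $U$ were bounded at $z=\infty$, we could compute $M$ near this regular singular point and get $\Delta=2\cos 2\pi\sqrt{\lambda+U(\infty)}$. Then $u$ would be constant by Borg's theorem \cite{Borg}. Hence $U\sim U_Nz^N$ as $z\to\infty$, with $N\ge1$. After a real translation we may assume that $U_N>0$, and we then call $u$ {\it normalised}. Put
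$$w_j=2\pi ij/N,\qquad \omega=e^{2\pi i/N}.$$

For $j\in\Z$ let $\psi_j$ be the solution of \eqref{eq} which decays along the half-line $w_j+\mathbb R_+$, with
$$\psi_j\sim \mathrm{const}\cdot U^{-1/4}\exp\Big(-\int^w\sqrt U\Big)$$
and a constant independent of $\lambda$. These {\it subdominant solutions} are entire in $\lambda$, and their asymptotics persists in the half-strip $|\im (w-w_j)|\le 2\pi/N$ (see \cite{Si} and \cite[Ch.~6]{Ol}). Therefore the constants can be chosen so that
\begin{equation}\label{norm}
W(\psi_j,\psi_{j+1})=1,\qquad \psi_{j+N}=c_jM^{-1}\psi_j,
\end{equation}
where $c_j\neq0$ does not depend on $\lambda$.

Let $\Sigma$ be the part of the sector $|\arg\nu|\le\pi/8$ outside a large disc, and put
$$S(\nu)=\frac{2\nu}{N}\Big(\log\frac{2\nu}{\sqrt{U_N}}-1\Big),\qquad \beta=1-\frac1{2N}.$$
The following facts are proved in the Appendix. Superscripts $(1)$ and $(2)$ refer to two potentials $u_1$ and $u_2$.

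\begin{prop}\label{wkb}
{\rm (a)} There are holomorphic functions $S_j=S+O(|\nu|^\beta)$ in $\Sigma$ such that, at every fixed regular point $w$,
$$\psi_j=\nu^{-1/2}e^{S_j+\nu(w_j-w)}\big(1+O(\nu^{-1})\big),\qquad \psi_j'=-\nu\psi_j\big(1+O(\nu^{-1})\big).$$

{\rm (b)} Suppose that $u_1,u_2$ have the same $N$ and $U_N$, and put $\delta_j=S_j^{(1)}-S_j^{(2)}$. If $U^{(1)}-U^{(2)}=O(|z|^{N/2})$, then $\delta_j=O(\log|\nu|)$ in $\Sigma$. Otherwise $\delta_0-\delta_2$ is unbounded as $\nu\to+\infty$.

{\rm (c)} For fixed $w$ the functions $\psi_j,\psi_j'$ have order at most $1/2$ in $\lambda$.
\end{prop}

A star will mark the objects attached to the reflected potential $u^*(x)=u(-x)$. Since $u$ is real, $U^*(w)=U(-w)=\overline{U(\bar w)}$. So $u^*$ is normalised, with the same $N$, $U_N$ and $\Delta$. The functions $\phi_k(w)=\psi_k^*(-w)$ solve \eqref{eq} and are subdominant at the other end $z=0$. In $\Sigma$ we have
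\begin{equation}\label{D}
D_{jk}:=W(\psi_j,\phi_k)=2e^{S_j+S_k^*+\nu(w_j+w_k)}\big(1+O(\nu^{-1})\big).
\end{equation}

\section{Stokes polygons and a uniqueness principle}

Let $H=\{\im\nu\ge C\}$ with $C$ large. In both half-planes $\pm H$ the Floquet solutions $F_\pm$ are holomorphic in $\nu$, and
$$MF_\pm=\mu^{\pm1}F_\pm,\quad F_\pm(0)=1,\quad F_\pm'(0)=\pm\nu+O(1),\quad \mu=e^{2\pi i\nu}\big(1+O(\nu^{-1})\big).$$
Put $t=\mu^{-2/N}$, with the branch $t\sim e^{-4\pi i\nu/N}$. The change $\nu\to-\nu$ exchanges $F_+$ and $F_-$ and inverts $t$.

On the projective line of solutions we use the coordinate
$$X(\chi)=W(\chi,F_-)/W(\chi,F_+).$$
The points $X_j=X(\psi_j)$ satisfy $X_{j+N}=t^NX_j$. We call this sequence the {\it Stokes polygon} of $u$. With $Q_j=W(\psi_j,F_+)$ we introduce three $N$-periodic sequences:
\begin{equation}\label{f}
s_j=t^{-j}X_j,\quad f_j=s_j-ts_{j+1}=\frac{t^{-j}W(F_-,F_+)}{Q_jQ_{j+1}},\quad y_j=\frac{f_{j+1}}{f_j}=\frac{Q_j}{tQ_{j+2}}.
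\end{equation}
The translation of $u$ by $2\pi k/N$ replaces $y_j$ by $y_{j+k}$. Directly from the definitions,
\begin{equation}\label{sym}
s_j(-\nu)=\frac1{s_j(\nu)},\qquad X_k^*=\frac1{X(\phi_k)},\qquad f_k^*(\nu)=-t(\nu)\,\overline{f_{-k-1}(\bar\nu)}.
\end{equation}
For even $N$ formula \eqref{norm} gives
\begin{equation}\label{cas}
y_0y_2\cdots y_{N-2}=(y_1y_3\cdots y_{N-1})^{-1}=1/c_0 .
\end{equation}
For any sequence $f$ we write $\hat f(\zeta)=\sum_{j=0}^{N-1}\zeta^jf_j$.

The Floquet solutions are singular at the gaps, so we need a substitute for $f_j$ which is holomorphic across the real axis. For $\nu\in\Sigma$ the solutions $\psi=\psi_0$ and $\phi=\phi_0$ form a basis. Write
$$M\psi=a\psi+b\phi,\qquad M\phi=c\psi+d\phi .$$
Proposition \ref{wkb}(a), applied at $w=0$ and $w=2\pi i$, gives $a\sim e^{-2\pi i\nu}$ and $d\sim e^{2\pi i\nu}$. Put $t_\circ=d^{-2/N}\sim e^{-4\pi i\nu/N}$. Using the coordinate $\xi(\chi)=W(\chi,\psi)/W(\chi,\phi)$ we define
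$$\xi_j=\xi(\psi_j),\quad \xi_j^*=1/\xi(\phi_j),\quad g_j=t_\circ^{-j}(\xi_j-\xi_{j+1}),\quad g_j^*=t_\circ^{-j}(\xi^*_j-\xi^*_{j+1}).$$
We take $g_j,g_j^*$ for $0\le j<N$ and extend them periodically.

We call a function {\it moderate} if it is $O(e^{A|\nu|^\beta})$ for some $A$, and {\it negligible} if it is $O(e^{-A|\nu|})$ for every $A$. Put $\cE=\exp(-2S-2\pi i\nu/N)$.

\begin{prop}\label{comp}
The functions $g_j/\cE$, $g_j^*/\cE$ and their reciprocals are holomorphic and moderate in $\Sigma$, and
\begin{equation}\label{bc}
b=-d\,\hat g(t_\circ),\qquad c=d\,\hat g^*(t_\circ).
\end{equation}
In $\Sigma\cap(\pm H)$ there is a function $K(\nu)$ such that $f_j/(Kg_j)-1$ and $Kf_j^*/g_j^*-1$ are negligible.
\end{prop}

\begin{proof}
The Pl\"ucker identity gives
$$\xi_j-\xi_{j+1}=\frac{D_{00}}{D_{j0}D_{j+1,0}},\qquad \xi^*_j-\xi^*_{j+1}=\frac{D_{00}}{D_{0j}D_{0,j+1}},$$
so the first claim follows from \eqref{D}. We have $\xi_0=\xi_0^*=0$. Also $\psi_N$ is proportional to $M^{-1}\psi=d\psi-b\phi$, and $\phi_N$ to $M\phi$. Hence $\xi_N=b/d$ and $\xi_N^*=-c/d$, which is \eqref{bc}.

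Since $\cE$ is negligible in $\Sigma$, so are $b$, $c$, $\xi_j$ and $\xi_j^*$. In $\Sigma\cap(\pm H)$ we have $|a-d|\ge1$. It follows that $t/t_\circ-1$, $\xi(F_-)$ and $1/\xi(F_+)$ are negligible there. The two projective coordinates are related by
$$X=K\,\frac{\xi-\xi(F_-)}{1-\xi/\xi(F_+)}$$
for some $K$. Taking differences at consecutive vertices gives the last claim.
\end{proof}

Now let $u_1,u_2\in\cT$ be normalised, with the same $\Delta$, $N$ and $U_N$. We allow $u_1=u_2$. Let $\cP$ be a polynomial with complex coefficients in the functions $y_j$ of the four potentials $u_1,u_1^*,u_2,u_2^*$ and in
$$\rho=f_0^{(2)}f_0^{(2)*}\big/f_0^{(1)}f_0^{(1)*}.$$
It is a meromorphic function in $\pm H$. Replacing every $f$ by $g$ we obtain a function $\cP_\circ$. By Proposition \ref{comp} it is holomorphic and moderate in $\Sigma$, and $\cP-\cP_\circ$ is negligible in $\Sigma\cap(\pm H)$. The next statement is a uniqueness theorem of Carlson's type.

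\begin{prop}\label{uniq}
{\rm (i)} $\cP\equiv0$ in $H$ if and only if $\cP\equiv0$ in $-H$.

{\rm (ii)} Suppose that $\cP_\circ$ is exponentially small at points $\nu_n=n/2+o(1)$, where $n$ runs through an arithmetic progression. Then $\cP\equiv0$.

{\rm (iii)} In $H$ the function $t$ is transcendental over the field generated by all the $y_j$.
\end{prop}

\begin{proof}
We first show that $\cP$ is of bounded type in $H$, that is, a ratio of two bounded holomorphic functions. The case of $-H$ is the same. Put $\Lambda=|\im\nu|+|\nu|^\beta$. In $\Sigma\cap(\pm H)$ Proposition \ref{wkb} gives
$$\log|Q_j|=\re S+O(\Lambda).$$
We have $Q_j(-\nu)=X_jQ_j$ and $(1-t^N)s_j=\sum_{l=0}^{N-1}t^lf_{j+l}$. So by \eqref{f}, in the same region,
$$\log|Q_j(-\nu)|\le-\re S(\nu)+O(\Lambda).$$
For $\nu\in H\cap(-\Sigma)$ we have $S(\nu)=-S(-\nu)+2\pi i\nu/N$. Therefore
$$\log|Q_je^{-S}|\le O(\Lambda)$$
in $H\cap(\pm\Sigma)$. The function $Q_je^{-S}$ has order at most one, so the Phragm\'en--Lindel\"of principle extends this bound to all of $H$. It stays bounded after division by $\exp(-Ai\nu+A(-i\nu)^\beta)$ with large $A$, and so is of bounded type. By \eqref{f} the same holds for $y_j$, $\rho$ and $\cP$.

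We use two classical properties of a function $F\not\equiv0$ of bounded type in $H$ (see \cite[Ch.~6, 7]{Boas}). The integral of $|\log|F||/(1+|\nu|^2)$ over $\partial H$ converges. There is also a real number $h(F)$ such that
$$r^{-1}\log|F(iC+re^{i\theta})|\to h(F)\sin\theta\qquad (r\to\infty)$$
for almost all $\theta\in(0,\pi)$.

Suppose that $\cP_\circ$ is exponentially small on a sequence $k\kappa+\kappa_0+o(1)$, $k\to\infty$, with $|\arg\kappa|\le1/100$. We claim that then $\cP\equiv0$ in both half-planes. For large $R$ and small fixed $\eta>0$ take $m=[\eta R]$ consecutive points of the sequence in the disc $|\nu-R|\le R/50$. Apply Hermite's interpolation formula with these nodes and the contour $|\nu-R|=R/4$. In the small disc it gives
$$|\cP_\circ|\le m\,(AR/m)^me^{-\varepsilon R}+2^{-m}e^{O(R^\beta)},$$
where $A,\varepsilon>0$ do not depend on $\eta$. For small $\eta$ both terms are exponentially small in $R$. Thus $\cP$ is exponentially small on the lines $\im\nu=\pm C$ as $\re\nu\to+\infty$. The logarithmic integrals diverge, which proves the claim.

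This gives (ii). If $\cP\equiv0$ in one half-plane, then $\cP_\circ$ is negligible on rays of small slope, which gives (i). Finally, let $\cP\not\equiv0$. Then $h(\cP)\le0$ because $\cP_\circ$ is moderate, and $h(\cP)<0$ is excluded by the claim. So $h(\cP)=0$, whereas $h(t)=4\pi/N$. In a relation $\sum_k\cP_kt^k=0$ the highest non-zero term would dominate along almost every ray. This proves (iii).
\end{proof}

\section{Polygons of isospectral potentials}

We can now convert the equality of spectra into an exact identity.

\begin{prop}\label{ident}
Let $u_1,u_2\in\cT$ be normalised and isospectral. Then they have the same $N$ and $U_N$, and in both half-planes
\begin{equation}\label{id}
\hat f^{(1)}(\zeta)\,\hat f^{(1)*}(\zeta)=\hat f^{(2)}(\zeta)\,\hat f^{(2)*}(\zeta)\qquad\text{whenever }\zeta^N=1 .
\end{equation}
The set $Z=\{\zeta:\ \zeta^N=1,\ \hat f(\zeta)\not\equiv0\}$ is non-empty and is the same for all four sequences.
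\end{prop}

\begin{proof}
For a single potential, \eqref{sym} and Proposition \ref{uniq}(i) show that $f$ and $f^*$ have the same set $Z$. It is non-empty because $f\ne0$.

Write $a_i,b_i,\dots$ for the data of $u_i$, and number the potentials so that $|\cE_1|\ge|\cE_2|$ for large positive $\nu$. Let $\beta$ be the larger of the two exponents, and put $\epsilon_n=e^{An^\beta}|\cE_1(n/2)|^2$ with large $A$. By \eqref{bc} we have $b_ic_i=O(\epsilon_n)$ in the disc $|\nu-n/2|\le1/4$.

In this disc the functions $e_i=d_i-a_i$ both differ by $o(1)$ from $2\sqrt{-1}\,\sin2\pi\nu$. Since $\Delta^2-4=e_i^2+4b_ic_i$,
$$(e_1-e_2)(e_1+e_2)=4(b_2c_2-b_1c_1).$$
On the boundary of the disc $|e_1+e_2|\ge1$, so $e_1-e_2=O(\epsilon_n)$ throughout the disc. Let $\nu_n=n/2+o(1)$ be the zero of $e_1$. At this point $e_2=O(\epsilon_n)$, and hence
$$b_1c_1-b_2c_2=O(\epsilon_n^2),\qquad d_i^2=1+O(\epsilon_n),\qquad t_\circ^{(i)}=\omega_i^{-n}+O(\epsilon_n).$$
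By \eqref{bc} we obtain, at $\nu=\nu_n$,
\begin{equation}\label{approx}
\hat g^{(1)}(\omega_1^{-n})\,\hat g^{(1)*}(\omega_1^{-n})-\hat g^{(2)}(\omega_2^{-n})\,\hat g^{(2)*}(\omega_2^{-n})=O(\epsilon_n^2).
\end{equation}

Divide this by $g_0^{(1)}g_0^{(1)*}$. If the pairs $(N,U_N)$ were different, $\cE_2/\cE_1$ would be exponentially small on the real axis. Proposition \ref{uniq}(ii), applied to $u_1$ alone, would then give $\hat f^{(1)}(\zeta)\hat f^{(1)*}(\zeta)\equiv0$ for all $N_1$-th roots of unity $\zeta$. This is impossible, so $N$ and $U_N$ agree.

Now Proposition \ref{uniq}(ii), applied to \eqref{approx} in each residue class of $n$ modulo $N$, gives \eqref{id}. The identity \eqref{id} implies that the two sets $Z$ coincide.
\end{proof}

The rest of this section is algebraic. Let $I$ be the union of four copies of $\Z/N\Z$. They are numbered $1,2,3,4$ and correspond to $u_1,u_1^*,u_2,u_2^*$. A {\it configuration} is a family $f=(f_i)_{i\in I}$ of non-zero elements of an algebraically closed field containing $\C$. Its restriction to the $k$-th copy is denoted by $f^k$. Put $y_i=f_{i+1}/f_i$ and $(Tf)_i=f_{i+1}$. For a parameter $t$ we define
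$$P_i(t)=\sum_{l=0}^{N-1}t^lf_{i+l},\qquad s_i=\big((1-tT)^{-1}f\big)_i=\frac{P_i(t)}{1-t^N},\qquad R_i=\frac1{s_i},$$
\begin{equation}\label{Phi}
\Phi_tf=(1-t^{-1}T)R,\qquad\text{so that}\qquad(\Phi_tf)_i=-t^{-1}f_iR_iR_{i+1}.
\end{equation}
By \eqref{sym} the configuration of our four potentials satisfies $f(-\nu)=\Phi_tf(\nu)$.

We call a configuration {\it generic} if its ratios $y_i$ satisfy exactly the same polynomial relations over $\C$ as the functions $y_i(\nu)$ in $H$. Generic configurations have the following properties.

\smallskip
(A) {\it If $f$ is generic and $t$ is transcendental over $\C(y)$, then $\Phi_tf$ is generic.} For the functions $f(\nu)$ this is Proposition \ref{uniq}(i). By Proposition \ref{uniq}(iii) it carries over to every such pair $f,t$.

\smallskip
(B) {\it For even $N$, the product of the $y_i$ over the indices of one parity in one copy belongs to $\C$.} This is \eqref{cas}.

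\smallskip
(C) {\it The four sequences $f^k$ have the same set $Z$. Moreover, for an indeterminate $t$,
$$R^1*R^2=\gamma\,R^3*R^4,$$
where $*$ is the cyclic convolution and $\gamma\neq0$ does not depend on $t$.} Indeed, \eqref{id} in $-H$ together with \eqref{Phi} gives $R^1*R^2=R^3*R^4$ for our functions. After division by $f^1_0f^2_0$ this is a relation between $y$, $\rho$ and $t$. Here $\rho\in\C(y)$ by \eqref{id}, and $t$ is transcendental over $\C(y)$.
\smallskip

We are going to compare the poles in $t$ of the two sides of (C). Different polynomials $P_i$ may have common roots, and the following lemma deals with this. A root is called {\it non-constant} if it does not belong to $\C$.

\begin{lemma}\label{roots}
Suppose that non-constant roots exist. Among all generic configurations $f$ and all non-constant roots $t_0$ of their polynomials, choose a pair for which the set
$$J=\{i\in I:\ P_i(t_0)=0\}$$
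has the fewest elements. Then there is a divisor $n$ of $N$ such that $J$ meets each copy either in the empty set or in one residue class modulo $n$. Moreover, for every $l\in\Z$ the element $y_{j+l}$ does not depend on $j\in J$.
\end{lemma}

\begin{proof}
Put $t=t_0+\epsilon$ and $\tilde f=\Phi_tf$. By (A) this is a generic configuration over the field of Puiseux series in $\epsilon$. A root of one of its polynomials $\tilde P_i(\tau)$ which has non-zero order in $\epsilon$ is non-constant. By minimality, every such root is shared by at least $|J|$ of these polynomials. We will locate such roots by Newton polygons.

Let $m_i\geq0$ be the multiplicity of $t_0$ as a root of $P_i$. Since $s_i-ts_{i+1}=f_i\ne0$, the set $J$ contains no two neighbours. By \eqref{Phi} the order of $\tilde f_i$ is $-m_i-m_{i+1}$, and the order of $\tilde y_i$ is $m_i-m_{i+2}$.

\smallskip
{\it Step 1: the multiplicities.} Suppose that $m_i=m_{i+2}$ for all $i$. Then $N$ is even and $J$ contains all indices of one parity in some copy. For these indices $f_j+t_0f_{j+1}=s_j(t_0)-t_0^2s_{j+2}(t_0)=0$. So $y_j=-1/t_0$, which contradicts (B).

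Hence $m=\max_i(m_{i+2}-m_i)$ is positive. From
$$\tilde P_i(\tau)/\tilde f_i=1+\tau\tilde y_i+\tau^2\tilde y_i\tilde y_{i+1}+\dots$$
we see that $\tilde P_i$ has a root of order $m$ exactly when $m_{i+2}-m_i=m$. Such indices $i$ lie in $J-2$. By minimality $m_j-m_{j-2}=m$ for all $j\in J$.

Reading the polynomials from the top coefficient downwards, we get in the same way $m_j>m_{j+2}$ for all $j\in J$. Therefore $j\pm2\notin J$ and $m_j=m$ for all $j\in J$.

\smallskip
{\it Step 2: the arcs.} Now $\tilde f_i$ has order $-m$ for $i\in J\cup(J-1)$, and order $0$ otherwise. For $j\in J$ let $j+n_j$ be the next element of $J$ in the same copy, so that $3\le n_j\le N$.

The polynomials having roots of positive order are the $\tilde P_{j+n_j-1-l}$ with $j\in J$ and $1\le l\le n_j-2$. These roots have order $m/l$ and satisfy
$$\tau^l\sim-\tilde f_{j+n_j-1-l}/\tilde f_{j+n_j-1}.$$
For a given $l$ each $j\in J$ contributes at most one such polynomial. By minimality $n_j=n$ does not depend on $j$, and neither do the leading terms of these ratios. The roots of negative order belong to the $\tilde P_{j+l+1}$ and satisfy $\tau^{-l}\sim-\tilde f_{j+l}/\tilde f_j$. So the leading terms of these ratios do not depend on $j$ either.

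Fix $j\in J$ and put $Y_l(t)=t^ls_{j+l}$ for $0\le l\le n$. Then
$$Y_l-Y_{l+1}=t^lf_{j+l},\qquad \tilde f_{j+l}=t^l(1/Y_l-1/Y_{l+1}).$$
Write $Y_0\sim\alpha_j\epsilon^m$ and $Y_n\sim\kappa_j\alpha_j\epsilon^m$, so that $\kappa_j=t_0^n\alpha_{j+n}/\alpha_j$. Put
$$\eta_l^j=\alpha_j/Y_l(t_0),\qquad 1\le l\le n-1 .$$
What we have proved means that $\kappa_j=\kappa$ and the non-zero differences $\eta^j_l-\eta^j_{l+1}$ do not depend on $j$. Going once round a copy gives $\kappa^{N/n}=t_0^N$. In particular $\kappa\ne1$.

Differentiating $Y_0-Y_n=\sum_{l=0}^{n-1}t^lf_{j+l}$ at $t_0$ and summing by parts, we get
$$t_0\frac{d}{dt}(Y_0-Y_n)\Big|_{t_0}=\sum_{l=1}^{n-1}Y_l(t_0).$$
The left side is $t_0(1-\kappa)\alpha_j$ if $m=1$, and $0$ if $m>1$. In both cases
\begin{equation}\label{sum}
\sum_{l=1}^{n-1}1/\eta_l^j\quad\text{does not depend on }j .
\end{equation}

\smallskip
{\it Step 3: a deformation.} Let $h$ be a new indeterminate, and define $t_h$ by $1/t_h=1/t+h\epsilon^m$. By (A) the configuration $\Phi_{1/t_h}\tilde f$ is generic. It equals $(1-t_hT)(1/R^h)$, where
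$$R^h=(1-T/t_h)^{-1}\tilde f=R+h\epsilon^m(1-T/t_h)^{-1}TR .$$
As $\epsilon\to0$, the sequence $\epsilon^mR$ tends to a sequence $r$ supported on $J$, with $r_j=1/\alpha_j$. So the last term tends to $hv$, where $v$ is the unique solution of $v_i-v_{i+1}/t_0=r_{i+1}$. One checks that
$$v_{j+l}=\frac{B\,t_0^l}{\alpha_j}\quad(j\in J,\ 0\le l<n),\qquad B=\frac{t_0}{\kappa-1}\neq0,$$
and that $v=0$ on the copies which do not meet $J$.

Thus $\Phi_{1/t_h}\tilde f$ has a limit $f^h$. For this limit $s_j(t_0)=0$ when $j\in J$, and on each arc $1/Y_l(t_0)$ is replaced by $1/Y_l(t_0)+Bh/\alpha_j$. All entries of $f^h$ are non-zero, and $f^h=f$ at $h=0$. Being a limit of generic configurations, $f^h$ satisfies all the relations between the $y_i$. It satisfies no others, since it specialises to $f$. So $f^h$ is generic, and its set $J$ for the root $t_0$ is the same as before.

We may therefore apply Step 2 to $f^h$. Its quantities $\eta_l^j$ have the form $A_j(\eta_l^j+Bh)$ with non-zero factors $A_j$. Comparing the differences, we see that $A_j$ does not depend on $j$. Then \eqref{sum} says that the rational function of $h$
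$$\sum_{l=1}^{n-1}\frac1{\eta_l^j+Bh}$$
does not depend on $j$. Hence neither does the sum $\sum_l\eta_l^j$. Since the differences agree as well, each $\eta_l^j$ is independent of $j$.

It follows that $f_{j+l}/\alpha_j=t_0^{-l}(Y_l-Y_{l+1})(t_0)/\alpha_j$ is independent of $j$ for $0\le l<n$. As $\alpha_{j+n}/\alpha_j=\kappa t_0^{-n}$, the same is true for all $l$.
\end{proof}

We summarize the results of this section as follows.

\begin{theorem}\label{match}
Let $u_1,u_2\in\cT$ be normalised and isospectral. After reflecting one or both of them if necessary, and translating by multiples of $2\pi/N$, we have $y_j^{(1)}=y_j^{(2)}$ for all $j$.
\end{theorem}

\begin{proof}
We have to find an index $i$ in copy $1$ or $2$ and an index $k$ in copy $3$ or $4$ such that $y_{i+l}=y_{k+l}$ for all $l$.

Suppose first that non-constant roots exist. By Lemma \ref{roots} it is enough to show that $J$ meets both pairs of copies. Assume, say, that it meets copy $1$ and neither of the copies $3,4$. By the lemma $f^1_{i+n}=\kappa_0f^1_i$ for a root of unity $\kappa_0$. This is equivalent to $\kappa_0\zeta^n=1$ for all $\zeta\in Z$, so by (C) it holds for $f^2$ too. Hence $R^1$ and $R^2$ both satisfy $R_{i+n}=R_i/\kappa_0$.

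The leading Laurent coefficient $r$ of $R^1$ at $t_0$ is supported on one residue class $j+n\Z$. Therefore
$$(r*R^2)_i=(N/n)\,r_jR^2_{i-j}.$$
The functions $R^2_i$ do not vanish at $t_0$, so $R^1*R^2$ has a pole there. But $R^3*R^4$ is regular at $t_0$, which contradicts (C).

Suppose now that all roots are constant. Then all $y_i$ belong to $\C$, and by (A) they coincide with the ratios $y_is_i/s_{i+2}$ of $\Phi_tf$. Hence $s_{i+2}=s_i$ and $f_{i+2}=f_i$. If $N$ is odd, all $y_i$ equal $1$ and we are done. If $N$ is even, then $Z\subset\{\pm1\}$, and for $\zeta\in Z$ in each copy
$$\hat R(\zeta)=\frac{(1-t^2)(t+\zeta)\,\hat f(\zeta)}{f_0f_1(1+ty_0)(1+ty_1)} .$$
By (C) the product of the polynomials $(1+ty_0)(1+ty_1)$ over copies $1,2$ equals the product over copies $3,4$. So $y_0$ of the first copy equals some $y_k$ of copy $3$ or $4$. Since $y_{i+1}=1/y_i$, this is the required pair.
\end{proof}

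\section{Darboux equivalence of isospectral operators}

We now show that the Stokes polygon determines the potential up to a Darboux transformation.

\begin{prop}\label{darb}
Let $u_1,u_2\in\cT$ be normalised and isospectral, with $y_j^{(1)}=y_j^{(2)}$ for all $j$. Then they are Darboux equivalent.
\end{prop}

\begin{proof}
By \eqref{sym} and Proposition \ref{uniq}(i) we also have $y_j^{(1)*}=y_j^{(2)*}$. Thus $f^{(2)}=\kappa f^{(1)}$ and $f^{(2)*}=\kappa^*f^{(1)*}$, and $\kappa\kappa^*=1$ by \eqref{id}. So the coordinates $X$ of all the $\psi_j$ and $\phi_k$ for the two potentials differ by one factor $\kappa$.

Hence for $\nu\in H$, outside a discrete set, there is an isomorphism $G$ between the two solution spaces which takes each of $F_\pm,\psi_j,\phi_k$ to a multiple of its counterpart. In particular $G$ commutes with $M$. Normalise it by $G\psi_0^{(1)}=\psi_0^{(2)}$. Let $\varrho$ be the factor by which it multiplies wronskians, and let $G\phi_0^{(1)}=\gamma\phi_0^{(2)}$. By \eqref{norm},
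$$G\psi_j^{(1)}=\psi_j^{(2)}\quad(j\text{ even}),\qquad G\psi_j^{(1)}=\varrho\,\psi_j^{(2)}\quad(j\text{ odd}).$$
Taking wronskians with $G\phi_0^{(1)}$ we find
\begin{equation}\label{rho}
\gamma=\frac{D_{10}^{(1)}}{D_{10}^{(2)}},\qquad \varrho=\gamma\,\frac{D_{00}^{(2)}}{D_{00}^{(1)}}=\gamma\,\frac{D_{20}^{(2)}}{D_{20}^{(1)}} .
\end{equation}
So $\varrho$ is a ratio of entire functions of $\lambda$ of order at most $1/2$. By \eqref{D} it has no zeros or poles with $\nu\in\Sigma$.

We claim that $\varrho$ is rational. By \eqref{norm} we have $\psi_{j-1}+\psi_{j+1}=\sigma_j\psi_j$ with entire functions $\sigma_j$. Applying $G$ gives $\sigma_j^{(1)}=\varrho\,\sigma_j^{(2)}$ for even $j$. Thus at a zero or a pole of $\varrho$ all $\sigma_j$ with even $j$ vanish for one of the potentials. Then $\psi_{2N+1}=\pm\psi_1$, so $M^2$ has the eigenvalue $\pm c_1c_{N+1}$, which does not depend on $\lambda$. This bounds $|\im\nu|$. A horizontal strip lies in $\Sigma\cup(-\Sigma)$ apart from a bounded part. Hence $\varrho$ has finitely many zeros and poles, and it is rational by Hadamard's theorem.

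The last equality in \eqref{rho} and formula \eqref{D} show that $\delta_0-\delta_2$ is bounded. By Proposition \ref{wkb}(b) we get $U^{(1)}-U^{(2)}=O(|z|^{N/2})$, and by reality the same holds for the reflected potentials. Hence $\delta_j$ and $\delta_j^*$ are $O(\log|\nu|)$ in $\Sigma$.

For a solution $\chi$ of the first equation we have two expressions:
\begin{align*}
G\chi&=W(\chi,\psi_1^{(1)})\,\psi_0^{(2)}-\varrho\,W(\chi,\psi_0^{(1)})\,\psi_1^{(2)}\\
&=\big(W(\chi,\phi_0^{(1)})\,\psi_0^{(2)}-\gamma\,W(\chi,\psi_0^{(1)})\,\phi_0^{(2)}\big)\big/D_{00}^{(1)}.
\end{align*}
Multiply $G$ by the denominator of $\varrho$ and write the result as $A_1(w,\lambda)\chi'+A_0(w,\lambda)\chi$. By the first expression, $A_0$ and $A_1$ are meromorphic in $w$ and entire of order at most $1/2$ in $\lambda$. By the second, they are $O(|\lambda|^k)$ for $\nu\in\Sigma$, with $k$ independent of $w$. The complementary sector in the $\lambda$-plane has opening less than $2\pi$. By the Phragm\'en--Lindel\"of principle and Liouville's theorem, $A_0$ and $A_1$ are polynomials in $\lambda$ of bounded degree. They are periodic in $w$, because $G$ commutes with $M$.

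Replacing $\lambda$ by $L_1$, placed on the right, we obtain a non-zero differential operator $\cA$ with periodic meromorphic coefficients. The operator $\cA L_1-L_2\cA$ kills all eigenfunctions of $L_1$, so it is zero. This relation shows that the leading coefficient of $\cA$ is constant, and that each further coefficient is a primitive of a differential polynomial in the previous ones and the two potentials. A periodic meromorphic primitive of a rational function of $z$ is rational in $z$. So all coefficients of $\cA$ are rational.
\end{proof}

Darboux equivalence is preserved when both potentials are translated or reflected together. Thus Theorem \ref{match} and Proposition \ref{darb} give our main result.

\begin{theorem}\label{main}
Two potentials $u_1,u_2\in\cT$ are isospectral if and only if $u_1(x)$ is Darboux equivalent to $u_2(x+x_0)$ or to $u_2(-x+x_0)$ for some real $x_0$.
\end{theorem}

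\section{Trigonometric polynomials and the Whittaker--Hill case}

Let $u_1$ be a non-constant real trigonometric polynomial of degree $N$, and let $U$ be the corresponding Laurent polynomial in $z$. Suppose that $u_1$ is Darboux equivalent to some $u_2\ne u_1$. Let $\cA$ be an intertwining operator of the least order $m\ge1$.

\begin{prop}\label{kernel}
The degree $N=2\ell$ is even. Let $v(z)+\theta$, with $v(0)=0$, be the polynomial part of $\sqrt U$ at $z=\infty$, the sign being chosen so that $\re\theta\ge0$. Put $\bar v(z)=\overline{v(1/\bar z)}$. Then $n=2\re\theta-\ell$ is a non-negative integer, and
$$\ker\cA\subset e^{g}\operatorname{span}(1,z^{-1},\dots,z^{-n}),\qquad g'=v-\bar v+\theta-\ell/2 .$$
\end{prop}

\begin{proof}
On the solutions of $L_1\chi=\lambda\chi$ we have $\cA\chi=A_1\chi'+A_0\chi$, where $A_0,A_1$ are polynomial in $\lambda$ and rational in $z$. They cannot both vanish identically at a point $\lambda_0$, since otherwise $\cA$ would be divisible on the right by $L_1-\lambda_0$ and $m$ would not be minimal.

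The space $\ker\cA$ is invariant under $L_1$. Take a Jordan chain $\chi_0,\dots,\chi_{k-1}$ in it, with eigenvalue $\lambda_0$, and put $\chi=\sum\chi_j\epsilon^j$ modulo $\epsilon^k$. Then $L_1\chi=(\lambda_0+\epsilon)\chi$, and $A_1\chi'+A_0\chi=0$ at $\lambda=\lambda_0+\epsilon$. In particular $A_1(z,\lambda_0)\not\equiv0$. So $r=\chi'/\chi$ has coefficients rational in $z$, and
$$r'+r^2=\lambda_0+\epsilon+U.$$
This equation forces $N=2\ell$. As $u_1$ is real, it also gives
$$r=\varepsilon_1(v+\theta)-\ell/2+O(z^{-1})\ \ (z\to\infty),\qquad r=\varepsilon_2(\bar v+\bar\theta)+\ell/2+O(z)\ \ (z\to0)$$
with some signs $\varepsilon_1,\varepsilon_2$. The dependence on $\epsilon$ appears only in the error terms.

By the argument principle $\chi_0$ has $\varepsilon_1\theta-\varepsilon_2\bar\theta-\ell$ zeros in a period strip. This number is a non-negative integer, so $\varepsilon_1=1$, $\varepsilon_2=-1$, and it equals $n$. The logarithmic derivative of $e^{-g}\chi$ is $O(z^{-1})$ at infinity and $-n+O(z)$ at zero. Since $e^{-g}\chi$ is entire in $w$, its coefficients are linear combinations of $1,z^{-1},\dots,z^{-n}$.
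\end{proof}

\begin{corollary}\label{corWH}
Consider the Whittaker--Hill potential \eqref{WH} with $\alpha>0$ and $s\ge0$. If $s$ is a positive integer, then every $\pi$-periodic monodromy-free trigonometric potential isospectral to it is a translate of the Darboux transform built from a subset of its $s$ elementary eigenfunctions. For all other $s$, and also for the Mathieu potential, the only such potentials are the translates of the given one.
\end{corollary}

\begin{proof}
After rescaling the period, the Mathieu potential has odd degree $N=1$. For \eqref{WH} we have $\ell=1$ and $\theta=s/2$, so $n=s-1$. If $s$ is a positive integer, the space in Proposition \ref{kernel} is the $s$-dimensional space spanned by the elementary eigenfunctions, whose eigenvalues are distinct \cite{MW,HV}. So $\ker\cA$ is spanned by some of them. All the potentials involved are even, and it remains to apply Theorem \ref{main} and \eqref{crum}.
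\end{proof}

By Theorem 2 and Corollary 1 of \cite{HV}, the subsets giving non-singular potentials are exactly the cluster subsets. Thus the list in that paper is complete, with no assumption of evenness.

\begin{prop}\label{pairs}
Suppose that $u_2$ is also a real trigonometric polynomial. Then
$$u_1=p^2+mp_x+E,\qquad u_2=p^2-mp_x+E$$
for a real trigonometric polynomial $p$ and a real constant $E$. If $m\ge2$, then $p=\gamma+\alpha\cos\ell(x-x_0)$.
\end{prop}

\begin{proof}
Write $\ker\cA=e^g\mathcal H$. By \eqref{crum} the wronskian of $\mathcal H$ has no zeros in $\C^*$, so it is a monomial. Let $d_1<\dots<d_m$ be the top degrees and $o_1<\dots<o_m$ the bottom degrees of the non-zero elements of $\mathcal H$. We have $o_j\le d_j$. The wronskian has top degree $\sum d_j$ and bottom degree $\sum o_j$, so $o_j=d_j$. The subspaces of elements with top degree $\le d_j$ and with bottom degree $\ge d_j$ have dimensions $j$ and $m-j+1$, so they intersect. Thus $\mathcal H$ is spanned by the monomials $z^{d_j}$.

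If $m=1$, then $\mathcal H=\C$. Indeed, the proof of Proposition \ref{kernel} shows that $e^{-g}\chi_0$ has top degree zero. So $U^{(1)}=r^2+r'-\lambda_0$ and $U^{(2)}=U^{(1)}-2r'$ with $r=g'$.

Let $m\ge2$. The space $\mathcal H$ is invariant under $e^{-g}L_1e^g=\partial_w^2+2g'\partial_w+q$, where $q=g''+g'^2-U$. Write $g'=\sum\gamma_jz^j$ and $q=\sum q_jz^j$. This operator takes $z^k$ to
$$k^2z^k+\sum_j(2k\gamma_j+q_j)z^{k+j}.$$
Taking $k=d_m$ and $k=d_1$ gives $q_j=-2d_m\gamma_j$ for $j>0$ and $q_j=-2d_1\gamma_j$ for $j<0$. Since $\gamma_\ell\ne0$, every exponent $k<d_m$ is followed by the exponent $k+\ell$. So the exponents form an arithmetic progression with step $\ell$, and this forces $\gamma_j=0$ for $0<|j|<\ell$. With $r=g'+(d_1+d_m)/2$ we obtain
$$U^{(1)}=r^2+mr'+\mathrm{const},\qquad U^{(2)}=U^{(1)}-2mr'.$$

In both cases put $p=ir$. As $u_1-u_2=2mp_x$ is real, $\im p$ is constant. As $u_1+u_2=2p^2+2E$ is real and $p$ is not constant, $\im p=0$.
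\end{proof}

For $m\ge2$ the two potentials in Proposition \ref{pairs} are reflections of each other about $x_0$. Thus we have

\begin{theorem}\label{poly}
Two non-constant real trigonometric polynomials $u_1,u_2$ are isospectral if and only if, after replacing $u_2(x)$ by $u_2(\pm x+x_0)$, either $u_1=u_2$ or
$$u_1=p^2+p_x+E,\qquad u_2=p^2-p_x+E$$
for a real trigonometric polynomial $p$ and a real constant $E$.
\end{theorem}

{\it Remark.} The proof shows that $p=ig'$ is determined by $u_1$. So an isospectral torus contains at most four real trigonometric polynomials up to translation, and at most two if the degree is odd. The two potentials \eqref{pair} differ by a translation or a reflection only when $p(x+x_0)=-p(x)$ or $p(x_0-x)=p(x)$ for some $x_0$. For $p=\cos x+\sin2x$ neither holds, so the second case of the theorem is needed.

\smallskip
We can now describe the semifinite-gap trigonometric polynomials.

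\begin{theorem}\label{semi}
A non-constant real trigonometric polynomial $u$, considered as $2\pi$-periodic, is semifinite-gap if and only if one of the following holds:

{\rm (1)} $u$ has period $\pi$;

{\rm (2)} $u=p^2+p_x+E$, where $p$ is a real trigonometric polynomial with $p(x+\pi)=-p(x)$;

{\rm (3)} $u=p^2+mp_x+E$, where $m\ge2$ is an integer and $p=\alpha\cos\ell(x-x_0)$ with odd $\ell$.

The potentials {\rm (3)} are rescaled and shifted Whittaker--Hill potentials with $s=m$.
\end{theorem}

\begin{proof}
Normalise $u$. If the $n$-th gap is closed, then $M=(-1)^n$ at a point $\nu=n/2+o(1)$. At this point $b=0$ and $t_\circ=\omega^{-n}$, so $\hat g(\omega^{-n})=0$ by \eqref{bc}. Suppose that this happens for all large $n$ of one parity. By Proposition \ref{uniq}(ii) we get $\hat f(\omega^{-n})\equiv0$ for all these $n$. Since $f\neq0$, the degree $N$ is even and $f_{j+N/2}=\pm f_j$.

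By Proposition \ref{darb}, $u(x)$ and $u(x+\pi)$ are Darboux equivalent. So they either coincide or are as in Proposition \ref{pairs}. In the latter case $p_x$ is $\pi$-antiperiodic and $p^2$ is $\pi$-periodic, whence $p(x+\pi)=-p(x)$. This gives (2) or (3).

The sufficiency of (1) is elementary, and that of (3) is the theorem of \cite{MW,DM}. Case (2) is a standard consequence of the factorisation $L-E=-(D+p)(D-p)$. The operator $(B\chi)(x)=(\chi_x-p\chi)(x+\pi)$ acts on the solutions of $L\chi=\lambda\chi$, with $\det B=\lambda-E$ and $B^2=(E-\lambda)M$. By the Cayley--Hamilton theorem
$$(\lambda-E)(1-M)=(\tr B)\,B.$$
So at every periodic eigenvalue $\lambda\ne E$ we have $\tr B=0$ and $M=1$, and the corresponding gap is closed.
\end{proof}

\section{Appendix: asymptotics of the subdominant solutions}

Here we prove Proposition \ref{wkb}. Choose $r_0$ so large that $U(w_j+r)/(U_Ne^{Nr})$ is close to $1$ for $r\ge r_0$. Take a path which starts at the given point $w$, runs to the right with slope at most one, avoids the poles of $U$, and eventually follows the half-line $w_j+\mathbb R_+$. The solutions are single-valued, so the choice of the path does not matter.

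For large $\nu\in\Sigma$ the function $q=\nu^2+U$ satisfies on this path
$$|q|\asymp|\nu|^2+|z|^N,\qquad \re(\sqrt q\,dw)>0,\qquad \int\Big(\frac{|q''|}{|q|^{3/2}}+\frac{|q'|^2}{|q|^{5/2}}\Big)|dw|=O(|\nu|^{-1}).$$
The Liouville--Green theorem \cite[Ch.~6, Theorem 11.1]{Ol} then shows that the decaying solution is a multiple of $q^{-1/4}\exp(-\int\sqrt q\,)$ with relative error $O(\nu^{-1})$, and similarly for its derivative. On the bounded part of the path $\sqrt q=\nu+O(\nu^{-1})$. This gives the formulas in (a), with
$$S_j=\nu r_0+\int_{r_0}^\infty\Big(\sqrt{\nu^2+U(w_j+r)}-\sqrt{U(w_j+r)}\Big)dr+\mathrm{const}.$$
Consequently
$$\frac{dS_j}{d\nu}=r_0+\int_{r_0}^\infty\frac{\nu\,dr}{\sqrt{\nu^2+U(w_j+r)}} .$$
For the model function $U=U_Nz^N$ the integral is elementary, and $dS_j/d\nu=dS/d\nu+O(\nu^{-2})$.

Now let two functions $U$ with the same leading term differ by $O(|z|^{N-k})$, where $0<k<N$ is real. Then the derivatives of the corresponding $S_j$ differ by at most a constant times
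$$\int_{r_0}^\infty\frac{|\nu|\,e^{(N-k)r}\,dr}{(|\nu|^2+e^{Nr})^{3/2}}=O(|\nu|^{-2k/N}).$$
Comparison with the model function, with $k=1/4$, gives $S_j=S+O(|\nu|^\beta)$. The value $k=N/2$ gives the first part of (b).

Suppose that $U^{(1)}-U^{(2)}\sim\gamma z^{N-k}$ with $\gamma\ne0$ and an integer $0<k<N/2$. For positive $\nu$ the substitution $e^{Nr}=\nu^2y$ and dominated convergence give
$$\frac{d\delta_j}{d\nu}\sim-\frac{\gamma\,\omega^{-jk}}{2N}\,\nu^{-2k/N}\int_0^\infty\frac{y^{-k/N}\,dy}{(1+U_Ny)^{3/2}} .$$
Since $\omega^{-2k}\ne1$ and $2k<N$, the difference $\delta_0-\delta_2$ is unbounded. This proves (b).

Finally, for large $\lambda$ of any argument the Liouville--Green theorem applies on the part of the half-line where $|U|\ge2|\lambda|$. At its initial point it bounds $\psi_j$ and $\psi_j'$ by $\exp O(|\lambda|^{1/2})$. The rest of the path has length $O(\log|\lambda|)$, and $q=O(|\lambda|)$ on it. Gronwall's inequality gives the bound $\exp O(|\lambda|^{1/2}\log|\lambda|)$, which proves (c).

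\section{Concluding remarks}

The Whittaker--Hill potential appears in \cite{MW,HV} as a special example. Proposition \ref{pairs} shows that it is forced. Up to scaling and a shift of the two harmonics, it is the only real trigonometric polynomial for which a Darboux transformation to another such polynomial needs order greater than one.

We have used reality in two places: to show that $f$ and $f^*$ have the same set $Z$ (and to pass from one end of the cylinder to the other), and to fix the signs in Proposition \ref{kernel}. For complex potentials Theorem \ref{main} is false as stated, since all potentials $\sum_{k\ge1}a_ke^{ikx}$ have the discriminant of the zero potential (see also \cite{V2}). It would be interesting to find the right statement when both extreme harmonics are present.

We have also assumed that both potentials are monodromy-free. Isospectral pairs of rational trigonometric potentials with non-trivial monodromy at the poles are not treated here.

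\end{document}
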